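# Semiclassical quantization with short periodic orbits to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the resonances of short periodic orbits give every highly excited state of a closed surface of negative curvature, with an error smaller than any power of the wave number $k$. It is enough to use $O(k/\ln k)$ orbits of length $O(\ln k)$, without transversal excitations or quantum propagation. Their total length can be reduced to $1+\epsilon$ times the Heisenberg length, and the constant $1$ is optimal. Ordering the orbits by instability always works, while ordering them by length fails in variable curvature. In the stadium billiard, by contrast, this accuracy requires orbits of length at least $k^{1/2-o(1)}$.

PACS numbers: 05.45.Mt, 03.65.Sq

Gutzwiller's trace formula [1] expresses the spectrum of a chaotic system through its periodic orbits (**PO**s), but resolving single levels with it takes a number of POs exponential in the Heisenberg time. Vergini [2] proposed to use POs to build a basis instead. He attaches Gaussian beams, called resonances, to the shortest POs until their periods add up to the Heisenberg time. With five POs, Vergini and Carlo [3] obtained 25 states of the stadium billiard with a typical error of 0.06 mean level spacings. They concluded that short POs suffice for the stationary states of a bounded chaotic system. The method has since been refined and tested numerically [4,5], but to our knowledge its convergence has not been proved.

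Here we prove that conclusion for free motion on any closed oriented surface of negative curvature, and we find how many orbits are needed and how long they must be. We first give the classical elements, the resonances and the action of the Hamiltonian on them. Then we select the orbits and solve a generalized eigenvalue problem. Finally, we show why the same statement cannot hold in the stadium.

Let $\Omega$ be the smooth connected surface, $|\Omega|$ its area, and $\varphi_j$ the orthonormal eigenfunctions of $\hat H=-\nabla^2$, with eigenvalues $k_j^2$. Weyl's law [6] reads $\#\{k_j\le k\}=|\Omega|k^2/4\pi+O(k)$, so the Heisenberg length is $L_H=|\Omega|k$. The classical motion takes place in the space $M$ of unit vectors, with volume $2\pi|\Omega|$ and distance $d$. POs are primitive and oriented. Constants $c,C$ are independent of $k$, and $O(k^{-\infty})$ means $O(k^{-N})$ for every $N$.

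For $z\in M$ we use Fermi coordinates, with $x$ along the trajectory of $z$ and $y$ transversal to it. The metric is $J^2dx^2+dy^2$, with $J=1+O(y^2)$. The section $\Sigma_z=\{x=0\}\subset M$ has coordinates $(y,p)$, where $p$ is the transversal momentum, and the flow preserves $dy\,dp$. The slopes $r_u>0>r_s$ of the unstable and stable directions are Hölder continuous on $M$. By the Riccati equation, all their derivatives along the flow are bounded. For a PO $\gamma$ of length $L_\gamma$ we set

$$
\Lambda_\gamma=\exp\oint_\gamma r_u\,dx=e^{\lambda_\gamma L_\gamma},\qquad \lambda_*=\inf_\gamma\lambda_\gamma>0 .
$$

We use four standard properties of this mixing Anosov flow [7]. To "follow" an orbit means to stay within a small fixed distance of it.

(a) *Bounded distortion.* For $s\ge1$ define $t_\pm$ by $\int_0^{t_+}r_u=\int_{-t_-}^0r_u=\ln s$ along the orbit of $z$. The set of points of $\Sigma_z$ that follow $z$ during $[-t_-,t_+]$ lies between the discs of radii $c/s$ and $C/s$ around $z$. The integral of $r_u$ along each of these segments is $2\ln s+O(1)$.

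(b) *Expansivity.* Two closed orbits with nearly equal periods that follow each other over a period differ only by a small time shift. A small neighborhood of a PO contains no other PO.

(c) *Specification.* Every orbit segment is followed by a closed orbit whose period exceeds its length by $O(1)$.

(d) *Shadowing.* A chain of orbit segments, with lengths bounded below and jumps at most $\delta\ll1$, is traced within $C\delta$ by a true orbit. This orbit is closed if the chain is closed.

Now we construct the resonances near a large wave number $k$. There are no conjugate points, so the Bohr–Sommerfeld rule is $k_{\gamma n}=2\pi n/L_\gamma$. With $Z=(r_u+r_s)/2+i(r_u-r_s)/2$ evaluated along $\gamma$, put

$$
\psi_{\gamma n}=\frac{e^{ik_{\gamma n}x}}{\sqrt{L_\gamma}}\,k^{1/4}G(x,\sqrt k\,y),\qquad
G(x,\eta)=\Big(\frac{{\rm Im}\,Z}{\pi}\Big)^{1/4}e^{iZ\eta^2/2}\chi(\eta/\sqrt k). \tag{1}
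$$

Here $\chi$ is a fixed smooth cutoff with small support, equal to 1 near 0. Contributions are added where the strip around $\gamma$ overlaps itself. These are the resonances of [2,3] with two changes. The hyperbolic stretching is removed at its local rate rather than its mean rate, and the transversal width is evaluated at $k$.

We look for expansions

$$
\varphi_j=\sum_{\gamma\in\Gamma}\ \sum_{|k_{\gamma n}-k_j|\le W}c_{\gamma n}\psi_{\gamma n}+e,\qquad \sum|c_{\gamma n}|^2\le C. \tag{2}
$$

A finite set $\Gamma$ of POs, given for each large $k$, is called *complete* if the following holds. For each $0<\delta\le1/4$, **every** $\varphi_j$ with $|k_j-k|\le2k^{1/4}$ has an expansion (2) with $W=k^\delta$ and $\|e\|+\|\hat He\|=O(k^{-\infty})$. We write $L(\Gamma)$ for the total length.

**Theorem.** *In the limit $k\to\infty$:*

*i) There is $C_0$ such that the POs with $\Lambda_\gamma\le C_0k$ form a complete set. Their number is $O(k/\ln k)$, their total length is $O(L_H)$, and each has length at most $\lambda_*^{-1}\ln(C_0k)$. Moreover, (2) holds with $\|e\|\le C_NW^{-N}$ for all $N$ and all $1\le W\le k^{1/4}$.*

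*ii) For each $\epsilon>0$ there is a complete set with $L(\Gamma)\le(1+\epsilon)L_H$ and all lengths at most $C_\epsilon\ln k$.*

*iii) Every complete set has $L(\Gamma)\ge(1-o(1))L_H$ and contains a PO of length at least $(1-o(1))\lambda_*^{-1}\ln k$.*

*iv) Let $\Gamma$ be complete and $w=k^\delta$, with $0<\delta\le1/4$. Let $V$ be the span of the resonances with $k-\sqrt w\le k_{\gamma n}\le k+w+\sqrt w$. Suppose that $k^2$ is at distance at least $1/k$ from the spectrum, and put $\hat H_0=\hat H-k^2$. Consider the generalized eigenvalue problem on $V$,*

$$
\langle\hat H_0v'|\hat H_0v\rangle=(\tilde E-k^2)\langle v'|\hat H_0v\rangle\qquad\text{for all }v'\in V. \tag{3}
$$

*List its eigenvalues above $k^2$ as $\tilde E_1\le\tilde E_2\le\dots$, with normalized eigenvectors $v_i$, and the exact eigenvalues above $k^2$ as $E_1\le E_2\le\dots$. Then, whenever $E_i\le(k+w)^2$,*

$$
0\le\tilde E_i-E_i=O(k^{-\infty}),\qquad \|(\hat H-E_i)v_i\|=O(k^{-\infty}).
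$$

*The number of resonances per computed level is $(1+o(1))L(\Gamma)/L_H$.*

Thus no level is missed and none is spurious. The reference value $k$ is ours to choose, and the condition on it in iv) excludes only measure $O(1/k)$ from each unit interval.

We begin the proof with the overlaps. For a Schwartz function $f(\xi,\eta)$ define the wave packet

$$
g_z[f]=\sqrt k\,e^{ikx}f(\sqrt k\,x,\sqrt k\,y).
$$

It is cut off to the Fermi chart of $z$ by a fixed cutoff wider than $\chi$. For every $N$ there is a Schwartz norm $\|\cdot\|_*$ such that

$$
|\langle g_z[f]|g_{z'}[f']\rangle|\le C\|f\|_*\|f'\|_*(1+R)^{-N},\qquad R=\sqrt k\,d(z,z'). \tag{4}
$$

Indeed, the points farther than $c\,d(z,z')$ from either base point contribute $O(R^{-N})$, by the decay of $f$ and $f'$. On the remaining points the two directions of propagation differ by at least $c\,d(z,z')$. In coordinates dilated by $\sqrt k$, the phase then has gradient at least $cR$ and bounded higher derivatives. Integration by parts gives (4).

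Fix the norm corresponding to $N=4$, and let $[u]_z=\sup\{|\langle u|g_z[f]\rangle|:\|f\|_*\le1\}$. Suppose that each ball of radius $k^{-1/2}$ contains at most $B$ of the points $z_i$. Since $\dim M=3$, Schur's test and duality give

$$
\Big\|\sum_i g_{z_i}[f_i]\Big\|^2\le CB\sum_i\|f_i\|_*^2,\qquad \sum_i[u]_{z_i}^2\le CB\|u\|^2. \tag{5}
$$

Regard $\Gamma$ as a disjoint union of circles, with $D=-i\partial_x$. A *symbol* is a function $b(x,\eta)$, supported in the strip of (1), which is uniformly Schwartz in $\eta$ together with each of its $x$ derivatives. For a profile $a(x)$ on $\Gamma$ we set

$$
S_ba=k^{1/4}a(x)\,b(x,\sqrt k\,y),
$$

again adding overlapping contributions. Thus $S_G$ sends the Fourier basis of $L^2(\Gamma)$ to the resonances.

For $\mathcal A\subset\Gamma$, enlarge $\mathcal A$ by two units along the orbits. Its *multiplicity* $B(\mathcal A)$ is $\sqrt k$ times the greatest length of this enlargement inside a ball of $M$ of radius $k^{-1/2}$. Take points $x_l$ on $\Gamma$ with spacing of order $k^{-1/2}$, and a partition of unity on that scale. This writes $S_ba$ as a sum of packets at the $x_l$. If $b$ vanishes at distance greater than 1 from $\mathcal A$ along the orbits, then (5) and Sobolev's inequality give, for a fixed $N_0$,

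$$
\|S_ba\|\le C\sqrt{B(\mathcal A)}\ \big\|(1+|D-k|/\sqrt k)^{N_0}a\big\|. \tag{6}
$$

Next we apply the Hamiltonian. Put $T=(\hat H-k^2)/2k$ and $T_0=(D^2-k^2)/2k$. From $\hat H=J^{-1}DJ^{-1}D-J^{-1}\partial_yJ\partial_y$ we obtain the exact identity

$$
TS_b-S_bT_0=\sum_{l=0}^2S_{b_l}(D/k)^l, \tag{7}
$$

where

$$
b_0=\frac{\hat Hb}{2k},\qquad b_1=J^{-2}Db+\tfrac12J^{-1}(DJ^{-1})\,b,\qquad b_2=\frac k2(J^{-2}-1)\,b .
$$

Since $\partial_y=\sqrt k\,\partial_\eta$ and $J-1$ vanishes to second order in $y$, the $b_l$ are again symbols. Hence (7) can be iterated any number of times.

Now we give a classical criterion for completeness. It asks for more than one crossing per Planck cell. For a set of arcs $\mathcal A\subset\Gamma$ the precise condition is as follows.

**(D)** Given any sequence $k\to\infty$ and points $z_k\in M$, mark the crossings of $\mathcal A$ with $\Sigma_{z_k}$ in the coordinates $\sqrt k\,(y,p)$. Along a subsequence, the limits of marked points include the image of a translated lattice of cell area less than $2\pi$ under a one-to-one map of bounded displacement.

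**Lemma.** *Suppose that $L(\Gamma)=O(k)$, and that $\mathcal A\subset\Gamma$ has bounded multiplicity and satisfies* (D). *For $|k_j-k|\le2k^{1/4}$ and $1\le W\le k^{1/4}$, there is an expansion (2) with*

$$
\|e\|+\|(T-t)e\|\le C_N\sqrt{B(\Gamma)}\,W^{-N},\qquad t=(k_j^2-k^2)/2k. \tag{8}
$$

*Since $B(\Gamma)=O(k^{3/2})$, the set $\Gamma$ is complete.*

To prove this, choose $\omega(x)$ with bounded derivatives, equal to 1 on $\mathcal A$ and vanishing at distance 1 from it. Let $\Pi_0$ be the projector on $|D-k|\le\sqrt k$, and $\Pi$ the projector on $|T|>k^{1/3}$. Define

$$
S=S_{\omega G}\Pi_0,\qquad K=SS^\dagger+\Pi .
$$

By (6), $S$ is uniformly bounded. The main point is that, for large $k$,

$$
K\ge c>0. \tag{9}
$$

We use Beurling's method of weak limits, as in the sampling theorem for coherent states [8]. If (9) fails, there are normalized functions $u$, along a sequence $k\to\infty$, with $\Pi u=0$ and $\|S^\dagger u\|\to0$. We reach a contradiction in four steps.

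*First, some packets detect $u$.* Take a partition $\sum\theta_\nu^2=1$ of $\Omega$ at scale $k^{-1/2}$. Let $\nabla_0^2$ be the flat Laplacian in normal coordinates on each piece. Since $\|(\hat H-k^2)u\|\le2k^{4/3}$ and $\|u\|_{H^l}\le Ck^l$ for $l\le 2$, we have

$$
\sum_\nu\|(\nabla_0^2+k^2)(\theta_\nu u)\|^2\le Ck^3 .
$$

Expand each $\theta_\nu u$ in a Fourier series on a square of side $Ck^{-1/2}$. The wave vectors whose modulus differs from $k$ by more than $R\sqrt k$ carry total weight at most $C/R^2$. Fix $R$ large. Each remaining Fourier mode, multiplied by $\theta_\nu$ and the Jacobian, is a packet $g_{z_i}[f_i]$. The $f_i$ lie in a bounded set of Schwartz functions, there are boundedly many $z_i$ per ball of radius $k^{-1/2}$, and

$$
\sum_i\alpha_i^2\ge\tfrac12,\qquad \alpha_i=|\langle u|g_{z_i}[f_i]\rangle| . \tag{10}
$$

*Second, the packets on $\mathcal A$ do not detect $u$.* Take a Schwartz function $\beta$ with $\int\beta=1$ and Fourier transform supported in $(-1,1)$. Let $a_l$ be the periodization of $k^{1/4}\beta(\sqrt k(x-x_l))e^{ik(x-x_l)}$. Then $\Pi_0a_l=a_l$ and $\sum_l|\langle a|a_l\rangle|^2\le C\|a\|^2$. If $z'_l\in M$ is the point of $\Gamma$ at $x_l$, then

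$$
Sa_l=g_{z'_l}[f'_l]+O(k^{-\infty}),\qquad f'_l=\beta(\xi)\,(\omega G)(x_l+\xi/\sqrt k,\eta).
$$

Hence the numbers $s_l=|\langle u|g_{z'_l}[f'_l]\rangle|$ satisfy $\sum s_l^2\to0$.

*Third, we magnify $u$ at a suitable point.* Put $u'=k^{-1/2}Tu$, so that $\|u'\|\le k^{-1/6}$. If $R_k\to\infty$ slowly enough, (5) shows that the quantities

$$
[u]_{z_i}^2+R_k[u']_{z_i}^2+R_k\!\!\sum_{\sqrt k\,d(z'_l,z_i)\le R_k}\!\!s_l^2+k^{-2} \tag{11}
$$

have a bounded sum over $i$. By (10), there is an index $i$ for which (11) is at most $C\alpha_i^2$. For this index define $U_k(f)=\alpha_i^{-1}\langle u|g_{z_i}[f]\rangle$. These functionals are bounded by $C\|f\|_*$.

Pass to a subsequence along which $z_i$ converges in $M$, $f_i$ converges in the Schwartz space, and $U_k$ converges to a tempered distribution $U$. Since $|U_k(f_i)|=1$, we have $U\ne0$. Errors $O(k^{-\infty})$ remain negligible because $\alpha_i\ge c/k$. Direct calculation gives

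$$
k^{-1/2}Tg_z[f]=g_z[-i\partial_\xi f+O(k^{-1/2})]+O(k^{-\infty}).
$$

The second term of (11) then implies $\partial_\xi U=0$. So $U$ is given by a nonzero tempered distribution $U_0$ in $\eta$ alone.

*Fourth, we count zeros.* Let $(\eta_0,p_0)$ be a limit of marked crossings of $\Sigma_{z_i}$, and take $z'_l$ next to the crossing on the same orbit. The Fermi coordinates $(x',y')$ of $z'_l$ differ from those of $z_i$ by $O(k^{-1/2})$, with all derivatives. Along a subsequence we therefore have

$$
\sqrt k\,x'\to\xi-\xi_0,\qquad \sqrt k\,y'\to\eta-\eta_0,\qquad k(x'-x)-{\rm const}\to p_0\eta .
$$

Written as a packet at $z_i$, the function $g_{z'_l}[f'_l]$ has a profile converging in the Schwartz space to a nonzero multiple of

$$
\beta(\xi-\xi_0)\,e^{ip_0\eta+iZ(\eta-\eta_0)^2/2},
$$

where $Z$ is now evaluated at the limit of $z_i$. By the third term of (11), $U$ annihilates this profile. In other words, the entire function

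$$
F(\zeta)=U_0\big(e^{iZ\eta^2/2+i\zeta\eta}\big)
$$

vanishes at $\zeta=p_0-Z\eta_0$.

The map $(\eta_0,p_0)\mapsto\zeta$ multiplies areas by ${\rm Im}\,Z$. If $A_0<2\pi$ is the cell area in (D), then $F$ has at least $(1-o(1))\pi r^2/(A_0\,{\rm Im}\,Z)$ zeros in $|\zeta|\le r$. On the other hand, $U_0$ is tempered, so

$$
|F(\zeta)|\le C(1+|\zeta|)^C\exp\big[({\rm Im}\,\zeta)^2/(2\,{\rm Im}\,Z)\big].
$$

If $F\not\equiv0$, Jensen's formula gives $\pi/(2A_0)\le1/4$, which is false. Hence $F\equiv0$. The Fourier transform of $e^{iZ\eta^2/2}U_0$ then vanishes, so $U_0=0$. This contradiction proves (9).

It remains to localize the coefficients in energy, by a commutator argument of the kind in [9]. By (6) and (7), repeated application of $S\mapsto TS-ST_0$ gives uniformly bounded operators. Hence each iterated commutator of $T$ with $K$ is uniformly bounded. By (9) and $[T,K^{-1}]=-K^{-1}[T,K]K^{-1}$, the same holds for $K^{-1}$. There is no domain problem, because $K-1$ is smoothing and of finite rank. Since $(T-t)\varphi_j=0$, it follows that

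$$
\|(T-t)^NK^{-1}\varphi_j\|+\|(T_0-t)^NS^\dagger K^{-1}\varphi_j\|\le C_N . \tag{12}
$$

With $a=\omega S^\dagger K^{-1}\varphi_j$ we have exactly

$$
\varphi_j=S_Ga+\Pi K^{-1}\varphi_j .
$$

On the range of $\Pi$ we have $|T-t|\ge k^{1/3}/2$. So the last term and its image under $T-t$ are $O(k^{-\infty})$, by (12). On the range of $\Pi_0$, the operator $|T_0-t|$ is comparable to $|D-k_j|$. So (12) and Leibniz's rule give $\|(D-k_j)^Na\|\le C_N$.

We take as $c_{\gamma n}$ the Fourier coefficients of $a$. Applying (6) and (7), on all of $\Gamma$, to the part of $a$ with $|D-k_j|>W$ gives (8). This proves the Lemma.

We now select the orbits, starting with i). Let $\Gamma'$ consist of the POs for which some power of $\Lambda_\gamma$ lies in $[k,C_0k]$.

Given $z$, apply (c) to the segment in (a) with $s=C_1\sqrt k$. The resulting closed orbit passes within $C/(C_1\sqrt k)$ of $z$, and its expansion factor is comparable to $C_1^2k$. Thus, for any $\sigma>0$, we can choose $C_0$ so that $\Gamma'$ passes within $\sigma k^{-1/2}$ of every point. For small $\sigma$ this gives (D), with the lattice $\mathbb Z^2$ and displacements at most $1/3$.

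To bound the multiplicity, consider the crossings of $\Gamma'$ with $\Sigma_z$ within $Ck^{-1/2}$ of $z$. By (a) with $s=c\sqrt k$, all of them follow $z$ during $[-t_-,t_+]$, and they accumulate $\int r_u=\ln k+O(1)$ there. Each has a period, possibly repeated, over which the integral is also $\ln k+O(1)$. As $r_u\ge c$, that period is $t_++t_-+O(1)$.

Classify the crossings by this period and by their position at time $t_+$, both to a small fixed precision. There are boundedly many classes. Two members of a class follow each other over a whole period, so they coincide by (b). Hence $B(\Gamma')=O(1)$.

Covering $M$ with $O(k^{3/2})$ balls now gives $L(\Gamma')=O(k)$. The Lemma with $\mathcal A=\Gamma=\Gamma'$ yields the expansions in i).

Apart from finitely many, the POs with $\Lambda_\gamma\le C_0k$ belong to the sets $\Gamma'$ for $k,k/2,k/4,\dots$. Their total length is therefore $O(k)$. Only $O(\sqrt k)$ of them have $\Lambda_\gamma\le\sqrt k$, and the others have length at least $c\ln k$. This gives the count and completes i).

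For ii) the crossings must have almost exactly the Planck density everywhere. We place them on lattices and join them into orbits by the marriage theorem, following an idea of Lax [10].

Take a global section $\Sigma$, made of finitely many disjoint small discs with area-preserving coordinates. We choose the return times so short that two discs are joined by at most one local flow map. Let $P$ be the return map. Divide the discs into square cells of side $\rho=k^{-1/3}$, and fix a large integer $m$.

We first thin out the section so that returns take many steps. Call two cells adjacent if some $P^l$, $1\le l\le2m$, sends a point of one into the other. Each cell has boundedly many neighbors. By (d), a cell adjacent to itself lies within $O(\rho)$ of a closed orbit of bounded length. There are $O(1)$ such cells, and we discard them.

Color the other cells with boundedly many colors, so that adjacent cells differ. Treat the colors in turn, and put a point $z$ in a set $\mathcal N$ if no $P^lz$ with $0<|l|\le2m$ has already been put there. Visits to $\mathcal N$ are then more than $2m$ steps apart. Away from the discarded cells they are at most $4m+1$ steps apart. Membership in $\mathcal N$ depends only on the cells visited during a bounded number of steps.

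We call the segment between consecutive visits a *passage*, and the point $m$ steps after its start its *middle*. Choose a time $\tau$, depending on $m$, such that the cells visited during $[-\tau/2,\tau/2]$ determine the current passage and its two neighbors.

Let $\mathcal E(t,r)$ be the set of points whose orbit during $[-t,t]$ comes within $r$ of the boundary of a cell or of a discarded cell. The boundaries have total length $O(1/\rho)$. So for fixed $t$ this set meets $\Sigma$ in area $O(r/\rho+\rho^2)$. Put

$$
\mathcal E_1=\mathcal E(\tau,k^{-9/20}),\qquad \mathcal E_2=\mathcal E(3\tau,k^{-2/5}).
$$

Points within $O(k^{-1/2})$ of a point outside $\mathcal E_1$ visit the same cells as that point during $[-\tau/2,\tau/2]$. The points of $\Sigma$ that come within $k^{-2/5}$ of $\mathcal E_2$ in a bounded time have area $O(k^{-1/15})$.

Now consider the lattice

$$
\mathcal L=8^{-1/4}\{(n_1+n_2\sqrt2,\ n_1-n_2\sqrt2):n_1,n_2\in\mathbb Z\}.
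$$

It has cell area 1, and the product of the coordinates of any nonzero vector has modulus at least $8^{-1/2}$. Its images under ${\rm diag}(s,1/s)$ therefore have no short vectors. So they have fundamental parallelograms of diameter bounded independently of $s$.

In each cell place a copy of $\mathcal L$, scaled to density $\nu=(1+\epsilon)k/2\pi$. Align its axes with the unstable and stable directions at one point of the cell, using an area-preserving map of bounded norm. The lattice points in $\mathcal N\setminus\mathcal E_1$ are called *seeds*. The *strand* of a seed is its orbit from the preceding middle to the following one.

The flow tubes around the strands, over the fundamental parallelograms of their seeds, are disjoint. Comparing volumes, the total length of the strands is at most

$$
(1+o(1))\,2\pi|\Omega|\nu=(1+\epsilon+o(1))L_H . \tag{13}
$$

To join the strands, fix the sequence of cells of a passage. Transport the lattice of the first cell forward to the middle, and that of the last cell backward, using the linearized flow. The error of linearization is $O(\rho^2)=o(k^{-1/2})$. We obtain two tilings of the plane by parallelograms of equal area. Their diameters are at most $Ck^{-1/2}$, with $C$ *independent of $m$*.

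Any $n$ tiles of one tiling meet at least $n$ tiles of the other. Hall's marriage theorem therefore gives a bijection that pairs intersecting tiles. We link two seeds if they are paired in this way and the given sequence is both the outgoing passage of the first and the incoming passage of the second.

Each seed has at most one link in each direction. A seed outside $\mathcal E_2$ has both. Indeed, its partner lies within $O(k^{-1/2})$ of its next or previous visit to $\mathcal N$. So the partner visits the same cells and lies outside $\mathcal E_1$. The strands thus form chains, of which only $O(k^{14/15})$ are not closed.

By (d), each chain is traced within $Ck^{-1/2}$ by a true orbit, with $C$ independent of $m$. The jumps occur at least $m$ steps from each seed. By hyperbolicity, the true orbit then crosses $\Sigma$ within $Ce^{-cm}k^{-1/2}$ of the seed. We fix $m$ so that this is less than a quarter of the least distance between points of a cell's lattice.

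Closed chains shorter than $\Theta\ln k$ directly give closed orbits. Cut all other chains into pieces of length $\Theta\ln k+O(1)$, allowing one shorter piece per chain. Prolong each piece by true orbits of length $C\ln k$ at both ends, and apply (d) and then (c). If $C$ is large, the closing moves the original piece transversally by less than $1/k$.

The length added in this way is $O(k/\Theta)+O(k^{14/15}\ln k)$, which is below $\epsilon L_H$ for large $\Theta$. Put the underlying POs in $\Gamma$. Put in $\mathcal A$ the arcs that trace the strands, prolonged by one unit.

Finally we cover the exceptional set. Take the points of $\Sigma$ that come within $k^{-9/20}$ of $\mathcal E_2$ before their next return. Choose a maximal $\sigma k^{-1/2}$-separated subset of them, which has $O(k^{14/15})$ elements. For each element, add to $\Gamma$ and to $\mathcal A$ one PO of $\Gamma'$ passing within $\sigma k^{-1/2}$ of it. This adds length $o(k)$. By (13), $L(\Gamma)\le(1+3\epsilon)L_H$, and all lengths are $O(\ln k)$.

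We check the hypotheses of the Lemma. The prolonged strands that meet a ball of radius $O(k^{-1/2})$ have their seeds in boundedly many discs of radius $O(k^{-1/2})$. Together with $B(\Gamma')=O(1)$, this bounds $B(\mathcal A)$.

If $z_k\in\mathcal E_2$, the POs added last give (D) as before. If $z_k\notin\mathcal E_2$, consider the visit of its orbit to $\mathcal N$ between the two middles that surround $z_k$. All lattice points within any fixed multiple of $k^{-1/2}$ of that visit are seeds. Their arcs cross $\Sigma$ within a third of the least lattice distance from them, so the crossings stay distinct in the limit. After rescaling, the flow map to $\Sigma_{z_k}$ converges along a subsequence to an area-preserving affine map. This gives (D) with cell area $2\pi/(1+\epsilon)$. Renaming $\epsilon$ proves ii).

With the basis selected, we solve (3), which is Lehmann's form of the Ritz method [11]. In terms of $Y=\hat H_0v$, it is the Rayleigh–Ritz problem for $\hat H_0^{-1}$ on the space $\hat H_0V$, with Ritz values $(\tilde E-k^2)^{-1}$. Here $\|\hat H_0^{-1}\|\le k$.

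Let $\Pi'$ be the projector on the states with $k<k_j\le k+w+1$. By completeness with $W=w^{1/3}$, each of these states lies within $O(k^{-\infty})$ of $\hat H_0V$. Their number is polynomial in $k$, so the min–max principle gives

$$
\frac1{E_i-k^2}-O(k^{-\infty})\le\frac1{\tilde E_i-k^2}\le\frac1{E_i-k^2}.
$$

This is the estimate for the eigenvalues.

For the eigenvectors, normalize $Y$ and put $Q=\hat H_0^{-1}-(\tilde E_i-k^2)^{-1}$. Since $QY$ is orthogonal to $\hat H_0V$, we have $\Pi'QY=O(k^{-\infty})$ and $\langle Y|QY\rangle=0$. On the range of $1-\Pi'$ we have $Q\le-k^{-2}$. Hence $(1-\Pi')Y=O(k^{-\infty})$, and so $QY=O(k^{-\infty})$. This is the estimate for $v_i$.

The number of resonances is $(1+o(1))\,wL(\Gamma)/2\pi$. By Weyl's law, the number of computed levels is $(1+o(1))\,wL_H/2\pi$. This completes iv). It also gives the first claim of iii), since $V$ approximates these orthonormal states within $O(k^{-\infty})$ and must have at least their dimension.

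Suppose that the second claim of iii) fails. Then there are $\epsilon>0$ and a PO $\gamma_0$ such that, along a sequence of $k$, all lengths in $\Gamma$ are at most $(1-\epsilon)\lambda_{\gamma_0}^{-1}\ln k$. By (a), a PO of $\Gamma$ passing within $k^{-1/2+\epsilon/4}$ of $\gamma_0$ follows it for a time $(1-\epsilon/2)\lambda_{\gamma_0}^{-1}\ln k-O(1)$. This exceeds its length, so it is $\gamma_0$ by (b).

Take an orbit segment of small fixed length, at distance of order $k^{-1/2+\epsilon/8}$ from $\gamma_0$. On it place a normalized beam $q=k^{1/4}e^{ikx}b(x,\sqrt k\,y)$, with $b$ smooth and compactly supported. By (7), $\|Tq\|\le C$. So at least half of the weight of $q$ lies on the $O(k)$ states with $|k_j-k|\le C'$.

By (4), however, $q$ has overlap $O(k^{-\infty})$ with each resonance in (2), and there are only polynomially many of them. Completeness would then give $\langle q|\varphi_j\rangle=O(k^{-\infty})$ for all these states. This contradiction ends the proof of the Theorem.

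Part iii) decides between two ways of ordering the orbits. The number of POs up to length $L$ is asymptotic to $e^{hL}/hL$, where $h$ is the topological entropy. So the shortest POs, taken up to total length $CL_H$, have lengths at most $h^{-1}\ln k+O(1)$. Periodic measures are dense among invariant ones, so $\lambda_*$ is at most the Liouville average of $r_u$. That average is strictly less than $h$ unless the curvature is constant (see [12] for these three facts).

Hence, in variable curvature, the ordering by length proposed in [2] does not give a complete set for any $C$. The ordering by instability, familiar from cycle expansions [13], always does.

We now return to the Dirichlet stadium of [3], whose central rectangle is $|X|,|Y|\le1$. There a resonance is a sum of beams, one for each chord of the PO. Fix $\epsilon>0$. We allow any beam $e^{ik'x}b(X,Y)$, where $x$ runs along the line of the chord and $k/2\le|k'|\le2k$. We require, uniformly, that $|\partial^\alpha b|\le C_\alpha k^{1+|\alpha|(1+\epsilon)/2}$, and that $b=O(k^{-\infty})$ at distance $1/8$ or more from the line.

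**Proposition.** *Let $1\le\ell\le k^{1/2-\epsilon}$. Let each $u_j$ be a combination of such beams on POs of length at most $\ell$, bouncing ball orbits included. Suppose that the moduli of its coefficients add up to at most $k^C$. Then, for large $k$,*

$$
\sum_{|k_j-k|\le2}\|\varphi_j-u_j\|^2\ge c\,k/\ell . \tag{14}
$$

We may assume that $\ell$ exceeds a large constant. We use tilted versions of the bouncing ball quasimodes [14]. Choose a smooth real $\vartheta$ supported in $(-1/2,1/2)$, with $\sum_{l\in\mathbb Z}\vartheta(X+l/2)^2=2$. For $\kappa\in4\pi\mathbb Z$ with $k/32\ell\le\kappa\le k/16\ell$, set

$$
q_\kappa=\vartheta(X)\,e^{i\kappa X}\sin[n\pi(Y+1)/2].
$$

Here $n$ is chosen so that $k_\kappa=(\kappa^2+n^2\pi^2/4)^{1/2}$ is within 1 of $k$. These are at least $ck/\ell$ orthonormal functions, and $\|(\hat H-k_\kappa^2)q_\kappa\|\le Ck/\ell$. Hence each has at least half of its weight in $|k_j-k|\le2$.

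Let $\theta$ be the angle of a chord with the vertical, and suppose that $\sin\theta\neq0$. The horizontal velocity is conserved in the rectangle. So if the chord meets $|X|\le3/4$, periodicity forces $\ell|\sin\theta|\ge1/4$. Thus every line either stays at distance $1/8$ from the support of $q_\kappa$, or has $\sin\theta=0$, or has $|\sin\theta|\ge1/4\ell$.

In the last two cases, the horizontal wave number of the beam differs from $\kappa$ by at least $k/32\ell\ge k^{1/2+\epsilon}/32$. Each integration by parts in $X$ then gains a factor $k^{-\epsilon/2}$. In all cases $\langle q_\kappa|u_j\rangle=O(k^{-\infty})$. Bessel's inequality for $\varphi_j-u_j$, summed over $j$, gives (14).

The window in (14) contains on average a number of levels proportional to $k$. So with such beams, POs of logarithmic length leave a mean square error at least of order $1/\ln k$ in the stadium. Accuracy to all orders needs either lengths of at least $k^{1/2-o(1)}$ or basis functions of another kind.

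Let us compare with earlier work. Reference [2] estimates the eigenfunction error as $O(\sqrt\hbar)$, with $\hbar\sim1/k$, and suggests transversal excitations as the route to higher orders. The Theorem reaches all orders without them. The last statement of i) also justifies the rule of [3] that a fixed accuracy takes $O(k)$ resonances per state.

Revuelta *et al.* [5] computed nine excited levels of a quartic oscillator to about $10^{-4}$ mean spacings, using quantum propagation up to the Ehrenfest time. They asked for a general criterion for arranging short POs, and i) supplies one in negative curvature.

On the rigorous side, narrow quasimodes on a single PO are constructed in [15]. Helmholtz scattering solutions in two dimensions are approximated by about $k^{3/2}$ coherent states in [16]. Eigenfunctions are split into geodesic tubes in [17], by cutting off the eigenfunction itself. Quantitatively dense closed orbits are constructed in [18]. None of these works gives a basis attached to POs.

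Our result has three limitations. The constant in (9) comes from a compactness argument and is not explicit. The matrix elements in (3) are the full integrals of the functions (1), not their leading semiclassical values. And the two bounds in iii) are attained by different sets of orbits.

In conclusion, short POs determine all highly excited states of a negatively curved surface, to all orders in $\hbar$. The Heisenberg length is the sharp threshold for their total length, and $\lambda_*^{-1}\ln k$ is the sharp threshold for the length of the longest one.

**References**

[1] M. C. Gutzwiller, J. Math. Phys. **12**, 343 (1971).

[2] E. G. Vergini, J. Phys. A **33**, 4709 (2000); arXiv:chao-dyn/9904038.

[3] E. G. Vergini and G. G. Carlo, J. Phys. A **33**, 4717 (2000); arXiv:chao-dyn/9904039.

[4] E. G. Vergini, D. Schneider and A. M. F. Rivas, J. Phys. A **41**, 405102 (2008); L. Ermann and M. Saraceno, arXiv:0806.4590; F. Revuelta, R. M. Benito, F. Borondo and E. Vergini, Phys. Rev. E **87**, 042921 (2013).

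[5] F. Revuelta, E. Vergini, R. M. Benito and F. Borondo, Phys. Rev. E **102**, 042210 (2020).

[6] L. Hörmander, Acta Math. **121**, 193 (1968).

[7] R. Bowen, Amer. J. Math. **94**, 1 (1972); R. Bowen and D. Ruelle, Invent. Math. **29**, 181 (1975); T. Fisher and B. Hasselblatt, *Hyperbolic Flows* (EMS, 2019).

[8] A. Beurling, *Collected Works*, Vol. 2 (Birkhäuser, 1989); Yu. I. Lyubarskii, Adv. Soviet Math. **11**, 167 (1992); K. Seip and R. Wallstén, J. Reine Angew. Math. **429**, 107 (1992).

[9] R. Beals, Duke Math. J. **44**, 45 (1977); S. Jaffard, Ann. Inst. H. Poincaré C **7**, 461 (1990).

[10] P. D. Lax, Comm. Pure Appl. Math. **24**, 133 (1971). The set $\mathcal N$ is a version of the usual marker construction of ergodic theory.

[11] N. J. Lehmann, Numer. Math. **5**, 246 (1963).

[12] G. A. Margulis, Funct. Anal. Appl. **3**, 335 (1969); K. Sigmund, Amer. J. Math. **94**, 31 (1972); A. Katok, Ergodic Theory Dynam. Systems **2**, 339 (1982).

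[13] P. Dahlqvist and G. Russberg, J. Phys. A **24**, 4763 (1991); C. P. Dettmann and G. P. Morriss, Phys. Rev. Lett. **78**, 4201 (1997).

[14] P. W. O'Connor and E. J. Heller, Phys. Rev. Lett. **61**, 2288 (1988); G. Tanner, J. Phys. A **30**, 2863 (1997).

[15] S. Eswarathasan and S. Nonnenmacher, arXiv:1507.08371.

[16] T. Chaumont-Frelet, V. Dolean and M. Ingremeau, arXiv:2208.04851.

[17] Y. Canzani and J. Galkowski, J. Reine Angew. Math. **775**, 197 (2021).

[18] A. Basmajian, H. Parlier and J. Souto, arXiv:1610.08404; S. Gouëzel and T. Lefeuvre, arXiv:1904.12290.
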